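\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Aa}{{\mathscr A}}
\newcommand{\Cc}{{\mathscr C}}
\newcommand{\Dd}{{\mathscr D}}
\newcommand{\Ee}{{\mathscr E}}
\newcommand{\Kk}{{\mathscr K}}
\newcommand{\Mm}{{\mathscr M}}
\newcommand{\Nn}{{\mathscr N}}
\newcommand{\Oo}{{\mathscr O}}
\newcommand{\Uu}{{\mathscr U}}
\newcommand{\Vv}{{\mathscr V}}
\newcommand{\Zz}{{\mathscr Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Hom}{{\rm Hom}}
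\newcommand{\RHom}{{\rm RHom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Local structure of the Hodge filtration]{Geometricity and local triviality of the Hodge filtration on the $\infty$-stack of perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simpson proved that the stack $\Mm_{Hod}(X,\Perf)\rightarrow\aaa^1$ of perfect complexes with $\lambda$-connection is locally geometric when $X$ is smooth and projective. We extend this to every proper complex scheme $X$, and show that the derived stack is a product with $\aaa^1$ locally in the smooth topology. In particular the Hodge filtration is flat. For a smooth projective family over any base $S$ of finite type, the charts are \'etale over products of $S\times\aaa^1$ with derived quadratic cones. The smooth topology cannot be replaced by the \'etale topology: in contrast with the case of vector bundles, \'etale local triviality fails for some smooth projective varieties of every dimension at least two.
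\end{abstract}

\maketitle

\section{Introduction}

A {\em $\lambda$-connection} is an operator which satisfies the Leibniz rule with $\lambda d$ in place of $d$. It is a connection when $\lambda=1$ and a Higgs field when $\lambda=0$. Following Deligne and Simpson, the moduli space of integrable $\lambda$-connections, fibered over the $\lambda$-line, is regarded as the Hodge filtration on nonabelian de Rham cohomology \cite{hodgefilt}. In \cite{geom} Simpson passed from vector bundles to perfect complexes. For a smooth projective variety $X$ he constructed a $\Gm$-equivariant stack
$$
\Mm_{Hod}(X,\Perf)\rightarrow\aaa^1
$$
and, using the work of To\"en and Vaqui\'e \cite{TVa}, proved that it is locally geometric. The derived version is treated by Porta and Sala \cite{PS}, and the associated twistor family by Kryczka, Tanaka and Yau \cite{KTY}.

The usual Hodge filtration has two features which are missing from this statement. It exists for singular varieties \cite{hodge3}. Also, its Rees module is free over $\cc[\lambda]$, and stays locally free in a smooth projective family over any base \cite{Del68}. Geometricity alone does not even imply that $\Mm_{Hod}(X,\Perf)$ is flat over $\aaa^1$.

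Our main result, Theorem \ref{main}, supplies both features. Let $X$ be any proper scheme over $S=\Spec\cc$, or else a smooth projective scheme over any $S$ of finite type. We show that the derived stack $\Mm_{Hod}(X/S,\Perf)$ is locally geometric, and is covered by charts
$$
\Mm_{Hod}(X/S,\Perf)\xleftarrow{\ \text{smooth}\ }U\xrightarrow{\ \text{\'etale}\ }Z\times S\times\aaa^1
$$
in which $Z$ is a chart of the Betti moduli stack of one fiber. When $X$ is smooth over $S$, we may instead take $Z$ to be a derived quadratic cone. For singular $X$ the stack is defined as the limit of the $\Mm_{Hod}(Y,\Perf)$ over all smooth projective varieties $Y\rightarrow X$. It can be computed from any smooth projective hypercovering, and its fiber over $1$ is the stack of perfect complexes on $X_{DR}$.

The closest earlier result concerns principal bundles on a smooth projective variety. Their Hodge moduli space is a product locally in the {\em \'etale} topology \cite[\S 9]{hodgefilt}, extending the isosingularity principle of \cite{moduli}. One would like the same statement for complexes. It is false. Theorem \ref{notetale} shows that it fails whenever $X$ has three pencils of genus $\geq 2$ whose $1$-forms are linearly dependent, and there are such varieties in every dimension $\geq 2$. The reason is that a complex can become partly acyclic in several ways. Together these retain enough of the group law on rank one objects to distinguish the de Rham and Dolbeault algebraic structures. The stabilizers involved are not reductive, so there is no conflict with \cite{AHR}. We do not decide the \'etale question for the remaining varieties, and in particular for curves of genus $\geq 2$.

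The mechanism behind local triviality is the formality argument of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} and of Goldman and Millson \cite{GM}. Simpson applied it to dg categories of harmonic bundles in \cite[\S 3]{HBLS}, and its functoriality is exploited in \cite{KPT}. We apply it over an Artinian ring, after proving that harmonic bundles extend to every infinitesimal deformation of $X$. Related Taylor expansions of isomonodromic deformations have been studied by Hu, Sun, Yang and Zuo \cite{HSYZ}. The outcome is an identification of the Hodge and Betti stacks on derived Artinian rings, natural in $X$. This gives both proper descent and, by Artin approximation, the charts. For principal bundles, moduli stacks over simplicial varieties were studied in \cite{Vman}.

We work over $\cc$. Test rings are connective commutative dg algebras, a {\em stack} is a derived stack of $\infty$-groupoids \cite{hag2}, and $t_0$ denotes restriction to ordinary rings. A stack is {\em locally geometric} over a base if it is a union of open Artin $n$-stacks, for various $n$, locally of finite presentation over that base. The definition in \cite{geom} also requires the stacks of noninvertible morphisms to be geometric. That will hold because all our $\Hom$ complexes are perfect. Artinian rings, ordinary or derived, are local with residue field $\cc$ and have finite-dimensional total cohomology.

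\section{Complexes with $\lambda$-connection}

\subsection{The moduli functor}

Let $S$ be a scheme of finite type and $X\rightarrow S$ a smooth projective morphism, whose fibers may be disconnected. Put $T:=S\times\aaa^1$. Let $\Lambda$ be the sheaf of rings on $X\times\aaa^1$ generated by functions $f$ and relative vector fields $v$, with $vf-fv=\lambda v(f)$ and $vw-wv=\lambda[v,w]$. A $\Lambda$-module is an $\Oo$-module with an integrable $\lambda$-connection relative to $S$.

For $\Spec A\rightarrow T$, let $\Dd(X,A)$ be the $\infty$-category of complexes of $\Lambda\otimes_{\Oo_T}A$-modules with quasicoherent cohomology. It is contravariant in $X$, by derived pullback of $\lambda$-connections. Let $\Mm'(X/S)(A)$ be the space of its $\Oo$-perfect objects. Thus $\Mm'(X/S)$ is the relative mapping stack from $X_{Hod}$ to $\Perf$.

\begin{theorem}[Simpson {\cite[Theorem 6.13]{geom}}]
\label{simpson}
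The stack $t_0\Mm'(X/S)$ is locally geometric over $T$.
\end{theorem}

The de Rham--Koszul resolution \cite[\S 3.4]{geom} gives $\RHom(E,F)$ a finite filtration with graded pieces
\begin{equation}
\label{koszul}
\RHom_{\Oo}(E,F\otimes\Omega^k_{X/S})[-k].
\end{equation}
Hence $\Oo$-perfect objects are compact, and the $\Hom$ complexes between them are perfect over $A$ and commute with base change. If $E$ and $F$ have Tor-amplitude in $[a,b]$, then $\RHom(E,F)$ has Tor-amplitude in $[a-b,\infty)$. As a mapping stack into $\Perf$, the stack $\Mm'(X/S)$ is infinitesimally cartesian and commutes with Postnikov limits of test rings. Its cotangent complex over $T$ at $E$ is $\RHom(E,E)^{\vee}[-1]$.

\subsection{The semistability condition}
\label{semistable}

Call a Higgs sheaf on a smooth projective variety {\em admissible} if it is locally free and semistable with vanishing rational Chern classes. By \cite{Corlette} and \cite[Theorems 1 and 2]{HBLS}, admissible Higgs sheaves are exactly the successive extensions of stable admissible ones. Moreover, irreducible harmonic bundles correspond both to stable admissible Higgs bundles and to irreducible local systems. In particular admissibility is independent of the polarization and is preserved by pullback.

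Following \cite[\S 7]{geom}, a complex point $E$ of $\Mm'(X/S)$ satisfies {\em condition $(\ast)$} if either $\lambda\neq0$, or $\lambda=0$ and all the $H^i(E)$ are admissible. When $S$ is a point, the next lemma is part of \cite[Theorem 7.1]{geom}.

\begin{lemma}
\label{open}
Condition $(\ast)$ is open.
\end{lemma}
\begin{proof}
Let $E$ be a family over a scheme $Y$ of finite type. We must show that the locus where $(\ast)$ fails is closed, so we may assume $\lambda=0$ on $Y$. Admissibility is open in a flat family of Higgs sheaves \cite{moduli}. By generic flatness, $Y$ has a stratification such that the derived restriction of $E$ to each stratum has flat cohomology sheaves. Thus $(\ast)$ is constructible. It remains to show that if $Y$ is a smooth connected curve and $(\ast)$ holds at $0\in Y$, then it holds at a general point.

Shrink $Y$ so that $0$ is defined by a function $t$. Let $\Ee$ be the category of Higgs sheaves on $X_Y/Y$ which are successive extensions of stable admissible bundles on the fiber over $0$. A nonzero map between these stable objects is an isomorphism, so $\Ee$ is closed under kernels and cokernels as well as extensions. The cone $E/t^n$ of $t^n$ is a successive extension of copies of $E/t$, so its cohomology sheaves lie in $\Ee$. Put $M=H^i(E)$ and consider
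$$
0\rightarrow M/t^nM\rightarrow H^i(E/t^n)\rightarrow H^{i+1}(E)[t^n]\rightarrow0 .
$$
The transition maps on the right are multiplication by $t$, and the $t$-torsion has bounded exponent. So $M/t^nM$ is the image of $H^i(E/t^m)$ for $m\gg n$, and it lies in $\Ee$. Therefore $t^nM/t^{n+1}M$ is admissible. For large $n$, the sheaf $t^nM$ is flat over a neighborhood of $0$, so its general fiber is admissible. This general fiber is $H^i(E_y)$.
\end{proof}

The open substack defined by $(\ast)$ is $\Mm_{Hod}(X/S,\Perf)$. We abbreviate it to $\Mm(X/S)$, or to $\Mm(X)$ if $S$ is a point. It is contravariant in $X$, compatibly with the action of $\Gm$ by rescaling.

\section{Harmonic bundles over an Artinian ring}
\label{harmonic}

In this section $(R,\mm)$ is an ordinary Artinian ring, and $X$ is smooth and projective over $R$ with closed fiber $X_0$.

\subsection{Differential forms}

We need forms on $X$ for which the holomorphic coordinates are deformed and the antiholomorphic ones are not. In a relative analytic coordinate chart put $\Aa^{p,q}:=\Aa^{p,q}_{X_0}\otimes R$, where $\Aa_{X_0}$ is the sheaf of smooth forms. An $R$-morphism between charts is given by $w=f(z)+\epsilon(z)$, with $f$ holomorphic and $\epsilon$ holomorphic with coefficients in $\mm$. Let it act by
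$$
g\mapsto\sum_{\alpha}\frac{\epsilon^{\alpha}}{\alpha!}\,(\partial_w^{\alpha}g)\circ f,\qquad
dw\mapsto d(f+\epsilon),\qquad d\overline w\mapsto d\overline f .
$$
The sum is finite. On Taylor series this is the substitution of $(f+\epsilon,\overline f)$ for $(w,\overline w)$. It therefore respects products, composition, $\partial$ and $\db$.

We obtain a fine sheaf of bigraded algebras $(\Aa,\partial,\db)$ on $X_0^{\rm an}$. It is flat over $R$, functorial in $X$, and compatible with change of $R$. The complex $(\Aa^{p,\bullet},\db)$ resolves the relative holomorphic $p$-forms, and $(\Aa,d)$ resolves the constant sheaf $R$. The global sections of a locally free $\Aa^0$-module form a flat, hence free, $R$-module which commutes with base change. Isomorphisms between such modules lift from any quotient of $R$.

\subsection{The principle of two types}

Let $L$ be a complex local system on $X_0$. Suppose that $D'$ and $D''$ are operators of degree one on $\Aa\otimes_{\cc}L$, satisfying the Leibniz rule for $\partial$ and $\db$ respectively, and that
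\begin{equation}
\label{flat}
D_{\zeta}:=D''+\zeta D'\quad\text{satisfies}\quad D_{\zeta}^2=0\quad\text{for all }\zeta\in\cc .
\end{equation}
For $\zeta\neq0$, conjugating by the automorphism $\zeta^p$ of $\Aa^{p,q}$ turns $D_\zeta$ into a flat connection. Its horizontal sections form a local system $L_\zeta$ of free $R$-modules, whose cohomology is computed by $D_\zeta$.

\begin{definition}
The triple $(L,D',D'')$ is a {\em harmonic bundle on $X$} if it satisfies \eqref{flat} and the following conditions:
\begin{enumerate}
\item modulo $\mm$, the operators are those of a harmonic metric on $L$, as in \cite{HBLS};
\item $D_1=d\otimes1$, so that $L_1=L\otimes R$;
\item $L_{-1}$ is a trivial deformation of its reduction modulo $\mm$.
\end{enumerate}
\end{definition}

These conditions are preserved by pullback and by change of $R$. For $R=\cc$ we recover the usual notion.

\begin{lemma}
\label{twotypes}
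Given two harmonic bundles on $X$, put $M=\Gamma(\Aa\otimes\Hom(L,L'))$. As a graded module over the exterior $R$-algebra on $D',D''$, we have
$$
M=F\oplus H,
$$
where $F$ is free, and $H$ is a finite free $R$-module on which $D'=D''=0$.
\end{lemma}
\begin{proof}
Modulo $\mm$ there is such a decomposition $M_0=F_0\oplus H_0$, with $H_0$ the space of harmonic forms. This is the principle of two types \cite[\S 2]{HBLS}, in the form given in \cite[\S 5]{DGMS}.

Lift a homogeneous basis of $F_0$ to get a map $F\rightarrow M$ from a free module. Both sides are free over $R$ and the map is injective modulo $\mm$. So it is injective with $R$-free cokernel $H$, and $H/\mm H=H_0$. Since $F$ is acyclic for $D_{\pm1}$,
$$
H^{\ast}(H,D_{\pm1})=H^{\ast}(X_0,\Hom(L_{\pm1},L'_{\pm1})).
$$
By conditions (2) and (3), the right side has length $\ell(R)\dim H_0$, which is the length of $H$. Hence $D_1$ and $D_{-1}$ vanish on $H$, and so do $D'$ and $D''$. Finally, a free module over an exterior algebra is coinduced from $R$. The $R$-linear splitting of $F\rightarrow M$ therefore gives a splitting of modules.
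\end{proof}

\begin{corollary}
\label{qis}
The $R$-module $\ker D'\subset M$ is free. For every $\lambda\in R$, the maps
$$
(H^{\ast}(M,D'),0)\leftarrow(\ker D',D'')\rightarrow(M,D''+\lambda D')
$$
are quasiisomorphisms. They are compatible with composition and with pullback.
\end{corollary}
\begin{proof}
On $H$ both maps are the identity. On the free summand generated by $e$, the kernel of $D'$ has basis $D'e,\,D''D'e$, and all three complexes are acyclic.
\end{proof}

\subsection{Extension of harmonic bundles}

\begin{proposition}
\label{extend}
Every harmonic bundle on $X_0$ extends to a harmonic bundle on $X$.
\end{proposition}
\begin{proof}
Let $I\subset R$ be an ideal of length one, and suppose inductively that we have an extension over $\overline R=R/I$. Identify $I$ with $\cc$. Write $M_0=F_0\oplus H_0$ for the forms on $X_0$ with values in $\End(L)$. Using a partition of unity, lift the two operators to operators $D',D''$ over $R$ satisfying the Leibniz rules. Then
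$$
D_\zeta^2=o(\zeta)=o_0+\zeta o_1+\zeta^2o_2,\qquad o_i\in M_0^2,
$$
and the Bianchi identity says that $D_\zeta o(\zeta)=0$.

We first show that the local system $\overline L_\zeta$ lifts from $\overline R$ to $R$, for each $\zeta\neq0$. Deformations of its reduction are governed by the dg algebra $(M_0,D_\zeta)$, which by Corollary \ref{qis} is quasiisomorphic to its cohomology $H_0$. By \cite{GM}, the deformation $\overline L_\zeta$ corresponds to some $\eta\in H_0^1\otimes\mm/I$ with $[\eta,\eta]=0$, and
$$
H^{\ast}(X_0,\End(\overline L_\zeta))=H^{\ast}(H_0\otimes\overline R,[\eta,-]).
$$
By Lemma \ref{twotypes} over $\overline R$, the left side has the same length as $H_0\otimes\overline R$. Thus $[\eta,-]=0$. In other words $\eta\in C\otimes\mm/I$, where $C$ is the vector space of $a\in H_0^1$ with $[a,-]=0$. Any lift of $\eta$ to $C\otimes\mm$ satisfies the Maurer--Cartan equation, and gives the required lift of $\overline L_\zeta$.

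Such a lift can be written as a flat operator $D_\zeta+a$ with $a\in M_0^1$. So $o(\zeta)$ is $D_\zeta$-exact for all $\zeta\neq0$, and the $o_i$ lie in $F_0$. Now $u^2o_0+uvo_1+v^2o_2$ is a cocycle in the complex
$$
(F_0\otimes\cc[u,v],\;uD''+vD').
$$
This is a direct sum of Koszul complexes, so it is exact in positive polynomial degree. Hence $o(\zeta)=-D_\zeta(a_0+\zeta a_1)$ for some $a_i\in M_0^1$. After adding $a_0$ to $D''$ and $a_1$ to $D'$, equation \eqref{flat} holds.

It remains to arrange (2) and (3). Choose $b_{\pm}\in M_0^1$ such that $D_1+b_+=d\otimes1$, and such that $D_{-1}+b_-$ is flat and defines a trivial deformation. This is possible because the conditions hold over $\overline R$. Each $b_\pm$ is $D_{\pm1}$-closed, so
$$
b_\pm=h_\pm+D_{\pm1}g_\pm,\qquad h_\pm\in H_0^1,\quad g_\pm\in M_0^0 .
$$
Add $(h_++h_-)/2$ to $D''$ and $(h_+-h_-)/2$ to $D'$. This preserves \eqref{flat}, since $H_0$ is killed by both operators and $I^2=0$. The new $D_{\pm1}$ is conjugate to the old $D_{\pm1}+b_\pm$ by $1+g_\pm$. So (3) holds, and conjugating both operators by $1+g_+$ gives (2).
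\end{proof}

Let $\Kk(X)$ be the $R$-linear dg category whose objects are the harmonic bundles on $X$, with morphism complexes $(\ker D',D'')$. It is functorial in $X$ and $R$, and it does not involve $\lambda$.

\section{Formal triviality}

\subsection{The Dolbeault model}

Keep the notation of \S\ref{harmonic} and fix $\lambda\in R$. For a harmonic bundle $V=(L,D',D'')$, the $(0,1)$ part of $D''+\lambda D'$ is an integrable $\db$-operator. It defines a vector bundle on $X^{\rm an}$, on which the $(1,0)$ part is an integrable $\lambda$-connection. By GAGA we get an object $V_\lambda\in\Dd(X,R)$. Let ${\rm Loc}(X_0,R)$ be the $\infty$-category of functors from the homotopy type of $X_0^{\rm an}$ to complexes of $R$-modules.

\begin{lemma}
\label{dolbeault}
The assignments $V\mapsto V_\lambda$ and $V\mapsto L\otimes R$ extend to fully faithful $R$-linear functors
$$
\Dd(X,R)\leftarrow\Kk(X)\rightarrow{\rm Loc}(X_0,R).
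$$
They are natural in $X$ and in $(R,\lambda)$, and their images consist of compact objects.
\end{lemma}
\begin{proof}
By Corollary \ref{qis}, applied to $\lambda$ and to $1$, it suffices to see that the complexes $(M,D''+\lambda D')$ and $(M,d)$ compute morphisms in the two categories, compatibly with composition and pullback. For ${\rm Loc}$ this follows from the natural multiplicative resolution $R\rightarrow\Aa$. For $\Dd$ it is also standard, and we recall why the identification is natural.

For $U$ smooth and affine over $R$, let $C(U)$ be the dg category of bounded above complexes of $\Lambda(U)$-modules whose terms are projective over $\Oo(U)$. Let $C'(U)$ have the same objects, with the $\lambda$-de Rham complexes $\Omega^{\bullet}(U)\otimes\Hom_{\Oo}(E,F)$ as morphisms. The inclusion $C(U)\rightarrow C'(U)$ commutes with pullback. By the de Rham--Koszul resolution, it inverts quasiisomorphisms and is quasi-fully-faithful on complexes of projective $\Lambda(U)$-modules. So it identifies $C'(U)$, naturally, with the localization of $C(U)$, which is the bounded above part of $\Dd(U,R)$.

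By Zariski descent, the subcategory of vector bundles in $\Dd(X,R)$ is therefore obtained by taking derived global sections of the $\lambda$-de Rham complexes. These complexes map naturally and multiplicatively to their fine Dolbeault resolutions on $X^{\rm an}$. By GAGA this map is a quasiisomorphism on derived global sections.

Compactness follows from \eqref{koszul} on the left. On the right it holds because $X_0^{\rm an}$ is a finite complex.
\end{proof}

\subsection{Nilpotent thickenings}

Let $\Cc$ be a presentable stable $R$-linear $\infty$-category, and $\Kk\subset\Cc$ a small full subcategory of compact objects. For a derived Artinian $R$-algebra $A$, write $\Cc_A$ for the category of $A$-modules in $\Cc$. Let $\Cc_A^{\Kk}$ consist of those $E\in\Cc_A$ for which $E\otimes_A\cc$ belongs to the thick subcategory of $\Cc_{\cc}$ generated by the $V\otimes_R\cc$, $V\in\Kk$.

\begin{lemma}
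\label{nilpotent}
The functor $(\Mod\Kk)_A^{\Kk}\rightarrow\Cc_A^{\Kk}$ is an equivalence.
\end{lemma}
\begin{proof}
By compactness, $\Mod\Kk$ is identified with the localizing subcategory of $\Cc$ generated by $\Kk$. We have to show that this subcategory contains the underlying object of each $E\in\Cc_A^{\Kk}$. It contains the objects $V\otimes_R\cc$, and hence $E\otimes_A\cc$. The $A$-module $A$ is a finite successive extension of shifts of $\cc$. So $E$ is a finite successive extension of shifts of $E\otimes_A\cc$.
\end{proof}

\subsection{Comparison with the Betti stack}

For a space $K$ put $\Mm_B(K):=\Map(K,\Perf)$. If $K$ is a finite complex, this is a finite limit of copies of $\Perf$, so it is locally geometric \cite{TVa}. For a scheme we use its space of complex points. We now return to a base $S$ of finite type.

\begin{theorem}
\label{formal}
Fix a complex point $\tau=(s,\lambda_0)$ of $T$. For derived Artinian rings $A$ with a map $\Spec A\rightarrow T$ centered at $\tau$, there is an equivalence
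$$
\Mm(X/S)(A)\simeq\Mm_B(X_s)(A).
$$
It comes from an equivalence of $A$-linear stable $\infty$-categories, and is natural in $A$ and in the smooth projective $S$-scheme $X$.
\end{theorem}
\begin{proof}
The formal completion of $T$ at $\tau$ is the colimit of the schemes $\Spec R$, for $R=\Oo_{T,\tau}/\mm_\tau^n$. This remains true on derived rings because $T$ is noetherian \cite[\S 6.8]{GRind}. So it suffices to construct the equivalence for $R$-algebras $A$, naturally in $R$. If $\lambda_0\neq0$, dividing connections by the unit $\lambda\in R$ reduces us to $\lambda=1$. We may thus assume that $\lambda=1$ or $\lambda\in\mm$.

Apply Lemma \ref{nilpotent} to the two functors of Lemma \ref{dolbeault}, with $\Kk=\Kk(X_R)$. We get natural equivalences
$$
\Dd(X,R)_A^{\Kk}\xleftarrow{\sim}(\Mod\Kk)_A^{\Kk}\xrightarrow{\sim}{\rm Loc}(X_s,R)_A^{\Kk}.
$$
By Proposition \ref{extend}, every harmonic bundle on $X_s$ is the reduction of an object of $\Kk$. By \S\ref{semistable}, the thick subcategory which these reductions generate on the left consists of the perfect complexes satisfying $(\ast)$. On the right it consists of the local systems of perfect complexes. Finally, a complex over $A$ whose reduction is perfect is bounded, by the filtration in Lemma \ref{nilpotent}. It is then perfect, since for bounded above complexes perfectness can be tested modulo a nilpotent ideal. So the outer categories are the ones in the statement.
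\end{proof}

\section{Simplicial globalization}

\subsection{Simplicial families}

Let $X_\bullet$ be a simplicial $S$-scheme whose terms are smooth and projective over $S$. Put
$$
\Mm(X_\bullet/S):=\Tot\,\Mm(X_n/S),
$$
the limit being taken over $T$. Naturality in Theorem \ref{formal} gives
\begin{equation}
\label{simpformal}
\Mm(X_\bullet/S)(A)\simeq\Mm_B(|X_{\bullet,s}|)(A)
\end{equation}
for derived Artinian $A$, and likewise for the categories. Say that $X_\bullet$ is {\em finite} if every realization $|X_{\bullet,s}|$ has the homotopy type of a finite complex.

We use Lurie's criterion \cite[Appendix C]{hag2}. It says that a stack is a derived Artin stack if its truncation is an Artin $n$-stack, and if it has a cotangent complex, is infinitesimally cartesian and commutes with Postnikov limits.

\begin{proposition}
\label{simpgeom}
If $X_\bullet$ is finite, then $\Mm(X_\bullet/S)$ is locally geometric over $T$, and its $\Hom$ complexes are perfect.
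\end{proposition}
\begin{proof}
The component of an object on $X_n$ is a pullback of its component on $X_0$. Hence $\Mm(X_\bullet/S)$ is the union of the open substacks $\Tot\Mm^{[a,b]}(X_n/S)$, where the superscript bounds the amplitude. Fix $[a,b]$ and put $m=b-a+1$.

Each $t_0\Mm^{[a,b]}(X_n/S)$ is $m$-truncated. By Theorem \ref{simpson} and Lemma \ref{open}, it is an Artin $m$-stack locally of finite type. A totalization of $m$-truncated objects is computed by the finite limit $\Tot_{m+1}$, so the truncation of our stack has the same property. The last two conditions of Lurie's criterion pass to limits.

For objects $E,F$ over $A$, consider the geometric realization
$$
C(E,F):=\left|\RHom(E_\bullet,F_\bullet)^{\vee}\right| .
$$
Its terms are perfect and concentrated in cohomological degrees $\leq b-a$. Thus $C(E,F)$ is almost perfect. It commutes with base change, its dual is $\RHom(E,F)$, and $C(E,E)[-1]$ is a cotangent complex for the totalization. The criterion now shows that we have a derived Artin stack, locally almost of finite presentation.

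At a complex point, \eqref{simpformal} identifies $\RHom(E,F)$ with the cochains of a finite complex with perfect coefficients. So the fibers of $C(E,F)$ are bounded, and $C(E,F)$ is perfect on any chart. In particular the cotangent complex is perfect, which gives local finite presentation.
\end{proof}

A proper scheme $X$ has a proper hypercovering $X_\bullet\rightarrow X$ with smooth projective terms \cite{hodge3}. Call this a {\em resolution}. The map $|X_\bullet|\rightarrow X^{\rm an}$ is a weak homotopy equivalence \cite[\S 3.4]{Blanc}, so resolutions are finite.

\begin{corollary}
\label{descent}
If $Y$ is smooth and projective and $Y_\bullet\rightarrow Y$ is a resolution, then $\Mm(Y)\rightarrow\Mm(Y_\bullet)$ is an equivalence.
\end{corollary}
\begin{proof}
This is a map between locally geometric stacks, and by \eqref{simpformal} it is an equivalence on derived Artinian rings. Its relative cotangent complex vanishes at all complex points, so it is \'etale. It is also surjective on complex points, so it is an epimorphism. The same argument applies to its iterated diagonals. Over an open Artin substack a sufficiently high diagonal is an open immersion, hence an equivalence. An epimorphism whose diagonal is an equivalence is itself an equivalence, so we conclude by descending induction.
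\end{proof}

\subsection{Proper schemes}

Let ${\bf Sm}$ be the category of connected smooth projective varieties. For any proper scheme $X$, define the $\Gm$-equivariant stack over $\aaa^1$
$$
\Mm(X)=\Mm_{Hod}(X,\Perf):=\lim_{Y\in({\bf Sm}/X)^{op}}\Mm(Y).
$$
For smooth projective $X$ this agrees with the previous definition.

\begin{proposition}
\label{proper}
For every resolution $X_\bullet\rightarrow X$ we have $\Mm(X)\simeq\Mm(X_\bullet)$. The fiber of $\Mm(X)$ over $\lambda=1$ is $\Map(X_{DR},\Perf)$.
\end{proposition}
\begin{proof}
Declare a sieve in ${\bf Sm}$ to be covering if it contains a surjection. By resolution of singularities this is a topology. The functor $X\mapsto h_X$ from proper schemes to presheaves on ${\bf Sm}$ preserves finite limits and disjoint unions. By Chow's lemma and resolution, a map of proper schemes is surjective if and only if it induces a local epimorphism. Thus $h_{X_\bullet}\rightarrow h_X$ is a local weak equivalence. Also, the resolutions of $Y\in{\bf Sm}$ are exactly its hypercoverings by finite sums of representables.

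Every hypercovering $U_\bullet$ of $Y$ is refined by a resolution $Y_\bullet$, which we construct by induction. Once $Y_{\leq n-1}$ is given, its $n$-th matching object is a projective scheme. Cover it by finitely many objects of ${\bf Sm}$, and refine these until they lift to $U_n$. Take their union as the nondegenerate part of $Y_n$.

By \cite[\S 6]{DHI}, a presheaf which has descent for a class of hypercoverings refining all others is local for all local weak equivalences. By Corollary \ref{descent} this applies to $F(Y)=\Mm(Y)(A)$, for any $A$ over $\aaa^1$. Therefore
$$
\Mm(X)(A)=\Map(h_X,F)\simeq\Map(h_{X_\bullet},F)=\Mm(X_\bullet)(A).
$$

For the last assertion we need descent of $\Map((-)_{DR},\Perf)$ along $X_\bullet\rightarrow X$. Quasicoherent complexes on $Y_{DR}$ form a sheaf of categories for the $h$-topology on schemes $Y$ of finite type \cite[\S 3.2]{GRcrys}. The same then holds for $A$-modules in this category, and for the space of dualizable objects of amplitude $[a,b]$. If $A$ is bounded, this sheaf of spaces is truncated, so it has descent for hypercoverings. The general case follows by taking Postnikov limits.
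\end{proof}

For example, the endomorphism complex of the unit object over $\cc[\lambda]$ is $R\Gamma(X_\bullet,(\Omega^{\bullet}[\lambda],\lambda d))$. Its cohomology is the Rees module of Deligne's Hodge filtration on $H^{\ast}(X,\cc)$.

\section{Product charts}

\subsection{Approximation}

A morphism of locally geometric stacks over $T$ is smooth near a complex point if and only if the induced map of tangent complexes relative to $T$ is
\begin{equation}
\label{smoothcrit}
\text{surjective on $H^0$ and bijective on $H^i$ for all $i\geq1$.}
\end{equation}
This condition also makes sense for a map defined only on derived Artinian rings.

\begin{lemma}
\label{approx}
Let $\Mm$ be locally geometric over $T$, and let $Z$ be an affine derived scheme of finite presentation. Let $\hat f$ be a $T$-morphism to $\Mm$ from the formal completion of $Z\times T$ at a complex point $(z,\tau)$, satisfying \eqref{smoothcrit}. Then there are an affine \'etale neighborhood $(U,u)$ of $(z,\tau)$ and a smooth $T$-morphism $U\rightarrow\Mm$ sending $u$ to $\hat f(z,\tau)$.
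\end{lemma}
\begin{proof}
We may assume $T$ affine. Choose a smooth chart $\Spec C\rightarrow\Mm$ through the given point. The cotangent complexes are perfect, so after shrinking we may assume that $C$ and $\Oo(Z)$ are semifree on finitely many generators, over $\Oo(T)$ and $\cc$ respectively.

Put $Q=\Oo(Z)\otimes\Oo(T)$. Each $Q^{-i}$ is a finite free module over the finitely generated algebra $Q^0$. Let $\nn\subset Q$ be the dg ideal of the point $(z,\tau)$. The rings $Q/\nn^n$ are derived Artinian. By smoothness of the chart, the maps $\Spec(Q/\nn^n)\rightarrow\Mm$ given by $\hat f$ lift compatibly to $\Spec C$. As $C$ is cofibrant, we obtain a homomorphism of dg $\Oo(T)$-algebras
$$
C\rightarrow\lim Q/\nn^n=Q\otimes_{Q^0}\widehat{Q^0}.
$$

To give such a homomorphism is to give the images of finitely many generators, compatibly with the differential. This amounts to a solution in $\widehat{Q^0}$ of finitely many polynomial equations over $Q^0$. By Artin approximation \cite{Artin} there is a solution in an \'etale neighborhood $P$ of the point of $Q^0$, agreeing with the given one modulo the square of the maximal ideal. Put $U=\Spec(Q\otimes_{Q^0}P)$.

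The resulting map $U\rightarrow\Mm$ agrees with $\hat f$ on $\Spec(Q/\nn^2)$. Every pointed map $\Oo(Z)\rightarrow\cc\oplus\cc[i]$ factors through this quotient. So the two maps agree on $H^i$ of the relative tangent complexes for $i\geq0$, and $U\rightarrow\Mm$ is smooth near $u$.
\end{proof}

For a finite-dimensional graded algebra $H$, let $Z(H)$ be the derived scheme of Maurer--Cartan elements of $H^{\geq1}$. Its ring of functions is the symmetric algebra on $(H^{\geq1}[1])^{\vee}$, with the Chevalley--Eilenberg differential of the commutator bracket. We call it a {\em derived quadratic cone}, since
$$
t_0Z(H)=\{\eta\in H^1:\eta^2=0\}.
$$

\subsection{The local triviality theorem}

\begin{theorem}
\label{main}
Suppose that either
\begin{itemize}
\item[(a)] $S=\Spec\cc$ and $X$ is any proper scheme; or
\item[(b)] $S$ is any scheme of finite type and $X\rightarrow S$ is smooth and projective.
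\end{itemize}
Put $\Mm=\Mm_{Hod}(X/S,\Perf)$ and $T=S\times\aaa^1$. Then the following hold.
\begin{enumerate}
\item The derived stack $\Mm$ is locally geometric over $T$. It is $\Gm$-equivariant, and its fiber over $\lambda=1$ is the stack of perfect complexes on the de Rham space of $X/S$.
\item Every complex point of $\Mm$, lying over $s\in S$ say, is in the image of a diagram of $T$-morphisms
\begin{equation}
\label{chart}
\Mm\xleftarrow{\ \text{\rm smooth}\ }U\xrightarrow{\ \text{\rm \'etale}\ }Z\times T,
\end{equation}
where $U$ and $Z$ are affine derived schemes and $Z$ is smooth over $\Mm_B(X_s)$.
\item In case {\rm (b)}, $\Mm$ is also covered by diagrams \eqref{chart} with $Z=Z(\Ext^{\ast}(E,E))$, where $E$ is a finite direct sum of shifts of irreducible local systems on a fiber $X_s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X_\bullet$ be a resolution in case (a), and the constant simplicial scheme in case (b). Part (1) follows from Propositions \ref{simpgeom} and \ref{proper}.

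For (2), take the point of $\Mm_B(X_s)$ corresponding to the given one under \eqref{simpformal}, and choose a smooth affine chart $(Z,z)$ through it. By \eqref{simpformal} we get a map to $\Mm$ from the formal completion of $Z\times T$, satisfying \eqref{smoothcrit}. Apply Lemma \ref{approx}.

For (3), let $E$ be as stated and put $H=\Ext^{\ast}(E,E)$. By Corollary \ref{qis}, the dg algebra $\RHom(E,E)$ is quasiisomorphic to $H$. By Lemma \ref{nilpotent}, deformations of $E$ over $A$ are therefore the same as deformations of the free right $H$-module of rank one. The assignment
$$
\eta\mapsto(H\otimes A,\,d_A+\eta)
$$
defines a map from the completion of $Z(H)$ at $0$ to $\Mm_B(X_s)$. On tangent complexes it is the inclusion $H^{\geq1}[1]\rightarrow H[1]$, which satisfies \eqref{smoothcrit}. As before, we obtain a chart through each point of $\Mm$ which is a sum of shifts of simple objects.

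These charts cover $\Mm$. Indeed, any complex point $F$ is a successive extension of shifts of simple objects. Multiplying an extension class by $t\in\aaa^1$ gives a family which is isomorphic to the given extension for $t\neq0$, and is split for $t=0$. By induction, an open substack containing the direct sum of the simple constituents contains $F$.
\end{proof}

\begin{corollary}
In both cases $t_0\Mm$ is flat over $S\times\aaa^1$, and so are the higher homotopy sheaves of $\Oo_{\Mm}$. Every complex point of $\Mm$ lies on a section of $\Mm\rightarrow S\times\aaa^1$ defined over an \'etale neighborhood.
\end{corollary}
\begin{proof}
These assertions hold for $Z\times T\rightarrow T$, and they pass to $U$ and then to $\Mm$.
\end{proof}

\section{The \'etale topology}

In this section $X$ is a connected smooth projective variety of dimension $d$, and all stacks are replaced by their truncations. This only strengthens the negative result. Say that $\Mm(X)$ is {\em \'etale locally a product} at $E$ if there are locally geometric stacks $\Uu,\Zz$ and \'etale maps over $\aaa^1$
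\begin{equation}
\label{roof}
\Mm(X)\leftarrow\Uu\rightarrow\Zz\times\aaa^1
\end{equation}
with $E$ in the image of $\Uu$. The maps need not be representable or separated.

\subsection{Complexes with two blocks}

For $\lambda\in\cc$, let $G_\lambda$ be the algebraic group of line bundles with integrable $\lambda$-connection, admissible if $\lambda=0$. We write it additively, and denote by $L_x$ the object corresponding to $x$. Its dimension is $b_1=b_1(X)$, which we assume to be positive. The identity component of $G_0$ is $\Pic^0(X)\times H^0(X,\Omega^1_X)$. For $\lambda\neq0$, the identity component of $G_\lambda$ is biholomorphic to $(\cc^{\ast})^{b_1}$. Put
$$
h^i(x)=\dim\Ext^i(L_0,L_x),\qquad J_\lambda=\{x\in G_\lambda: h^0(x)+h^1(x)>0\}.
$$

A {\em block} is a complex which is either zero, or has cohomology of rank one in degrees $0$ and $1$ and none elsewhere. It has {\em type $x$} if both cohomology objects are isomorphic to $L_x$. The groups $\Ext^j$ between blocks vanish unless $-1\leq j\leq 2d+1$.

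Put $N=2d+3$. Let $\Nn\subset\Mm(X)$ be the substack where the ranks $r^i$ of the cohomology sheaves satisfy $r^0=r^1\leq1$ and $r^{-N}=r^{1-N}\leq1$, all others being zero. It is open: near such a point, a family is locally a sum of at most two complexes $[\Oo\rightarrow\Oo]$ in these degrees. By the vanishing of $\Ext^{N+1}$, every complex point of the fiber $\Nn_\lambda$ has the form $F=F'\oplus F''[N]$, with $F'$ and $F''$ blocks. Among these points are
$$
E_\lambda(x,y):=(L_x\oplus L_x[-1])\oplus(L_y\oplus L_y[-1])[N].
$$

Put $e^j(F)=\dim\Ext^j(F,F)$. The space of first order deformations of $F$ has $\pi_i=\Ext^{1-i}(F,F)$. Hence the numbers $e^j$ for $j\leq0$ are preserved by \'etale correspondences.

\begin{lemma}
\label{invariants}
Let $F$ be a complex point of $\Nn_\lambda$.
\begin{enumerate}
\item The number of blocks of $F$ which have a type is $e^{-1}(F)$.
\item $F$ is of the form $E_\lambda(x,y)$ if and only if $e^{-1}(F)=2$ and $e^0(F)=4+2b_1$.
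\item If $F=E_\lambda(x,y)$, then $x=y$ if and only if $e^{-N-1}(F)\neq0$, and $y-x\in J_\lambda$ if and only if $e^{-N}(F)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the choice of $N$, for $j=0,-1$ we have $e^j(F)=e^j(F')+e^j(F'')$, while for $j\leq-2$ we have $e^j(F)=\dim\Ext^{j+N}(F',F'')$. Part (1) follows from $\Ext^{-1}(F',F')=\Hom(H^1(F'),H^0(F'))$.

A block $F'$ of type $x$ is determined by an extension class $\kappa\in\Ext^2(L_x,L_x)$. The spectral sequence of the truncation gives an exact sequence
$$
0\rightarrow\Ext^1(L_x,L_x)\rightarrow\Ext^0(F',F')\rightarrow\cc^2\rightarrow\Ext^2(L_x,L_x),
$$
whose last map is $(a,b)\mapsto(a-b)\kappa$. So $e^0(F')$ is $2+b_1$ if $\kappa=0$, and $1+b_1$ otherwise. This proves (2). For (3), we have $e^{-N-1}(F)=h^0(y-x)$ and $e^{-N}(F)=2h^0(y-x)+h^1(y-x)$.
\end{proof}

Call a germ of holomorphic map between varieties {\em algebraic} if it comes from a morphism defined on an \'etale neighborhood.

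\begin{proposition}
\label{alpha}
Suppose that $\Mm(X)$ is \'etale locally a product at $E_0(0,0)$. Then for some $\lambda\neq0$ there is an algebraic germ of biholomorphism $\alpha:(G_0,0)\rightarrow(G_\lambda,0)$ and a sign such that, for $x,y$ near $0$,
$$
y-x\in J_0\quad\Longleftrightarrow\quad\pm(\alpha(y)-\alpha(x))\in J_\lambda .
$$
\end{proposition}
\begin{proof}
In \eqref{roof}, replace $\Uu$ by the preimage of $\Nn$. Let $(z,0)$ be the image of a point above $E_0(0,0)$. The image of $\Uu$ is open, so it contains $(z,\lambda)$ for some $\lambda\neq0$. A suitable quasicompact open substack $\Vv$ of $\Uu_0\times_{\Zz}\Uu_\lambda$ then gives \'etale maps
$$
\Nn_0\xleftarrow{\ p\ }\Vv\xrightarrow{\ q\ }\Nn_\lambda
$$
with $E_0(0,0)$ in the image of $p$. In a stack which is \'etale over $\Spec\cc$, every point is open, because a section of an \'etale map is \'etale. In particular $q$, being quasicompact, has finite fibers on isomorphism classes of points.

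Consider the family in $\Nn_0$ parametrized by $G_0\times G_0\times\aaa^2$,
$$
E(x,y,s,t)=[L_x\xrightarrow{s}L_x]\oplus[L_y\xrightarrow{t}L_y][N].
$$
Since $p$ is smooth, this family lifts to $\Vv$ over an \'etale neighborhood $W$ of the origin. Let $F(x,y,s,t)$ be the image of the lift under $q$. We work in a small polydisc around the origin of $W$.

By Lemma \ref{invariants}(2),
$$
F(x,y,0,0)\cong E_\lambda(\phi(x,y),\psi(x,y)).
$$
Over a reduced base, a perfect complex with constant fiberwise ranks has locally free cohomology sheaves which commute with base change. So $\phi$ and $\psi$ are algebraic. The map $(\phi,\psi)$ has finite fibers, since $q$ does and the $E_0(x,y)$ are pairwise nonisomorphic.

Now fix $x$ and put $s=0$. For $t\neq0$ the second block of $E(x,y,0,t)$ is acyclic, so this is the constant family $L_x\oplus L_x[-1]$. Its lift takes values in a single fiber of $p$, whose points are open. Hence the isomorphism class of $F(x,y,0,t)$ is independent of $y$ and of $t\neq0$. By Lemma \ref{invariants}(1), one of its blocks has a type $c$. That block is also nonzero for $t=0$, so its cohomology sheaves are families of line bundles over all $(y,t)$. By continuity it has type $c$ for $t=0$ too. We conclude that for each $x$, one of $\phi(x,-)$ and $\psi(x,-)$ is constant.

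Both alternatives are closed analytic conditions on $x$. So one of $\phi,\psi$ is independent of $y$ everywhere. By the same argument with $s$ and $t$ exchanged, one of them is independent of $x$. Neither is constant, because $(\phi,\psi)$ has finite fibers and $2b_1>b_1$. Thus, in some order, $\phi$ and $\psi$ are of the form $\alpha(x)$ and $\beta(y)$.

By Lemma \ref{invariants}(3), $\alpha(x)=\beta(y)$ if and only if $x=y$. So $\alpha=\beta$, and this map is injective, hence biholomorphic onto its image. The same lemma gives the assertion about $J_0$ and $J_\lambda$. Finally, translate $\alpha$ so that $\alpha(0)=0$.
\end{proof}

\subsection{Three pencils}

A {\em pencil} is a surjective morphism with connected fibers $f:X\rightarrow C$ to a smooth curve of genus $\geq2$, taken up to isomorphism of $C$. We use two facts about cohomology jump loci \cite{GL}, \cite{Beauville}, \cite{rankone}, \cite{Arapura}. First, each $J_\lambda$ is a finite union of translates of connected algebraic subgroups of $G_\lambda$. Second, for each pencil the subgroup
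$$
f^{\ast}\Pic^0(C)\times f^{\ast}H^0(C,\Omega^1_C)
$$
is an irreducible component of $J_0$. The second derivative computation below is the classical rigidity of a web formed by three linear foliations.

\begin{theorem}
\label{notetale}
Suppose that $X$ has three distinct pencils $f_j:X\rightarrow C_j$ such that the sum of the subspaces $W_j=f_j^{\ast}H^0(C_j,\Omega^1)$ is not direct. Then $\Mm_{Hod}(X,\Perf)\rightarrow\aaa^1$ is not \'etale locally a product at the complex
$$
\Oo\oplus\Oo[-1]\oplus\Oo[2d+3]\oplus\Oo[2d+2]
$$
with zero Higgs field. Such varieties $X$ exist in every dimension $d\geq2$.
\end{theorem}
\begin{proof}
A nonzero form in $W_j$ determines the fibers of $f_j$, so $W_i\cap W_j=0$ for $i\neq j$. The hypothesis then gives $W_3\cap(W_1+W_2)\neq0$. Put $A_j=f_j^{\ast}\Pic^0(C_j)$ and $P_j=A_j\times W_j$. The Lie algebra of $A_j$ is the complex conjugate of $W_j$. So the Lie algebras $\fp_j$ of the $P_j$ meet pairwise in zero, and the identity component $K$ of $A_3\cap(A_1+A_2)$ is a nonzero abelian variety in $G_0$.

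Suppose that the stack is \'etale locally a product, and take $\alpha$ from Proposition \ref{alpha}. Near the origin $J_\lambda$ is a finite union of subgroups, so the sign is irrelevant. The biholomorphism $\alpha\times\alpha$ matches the irreducible components of the germs $\{y-x\in J_0\}$ and $\{y-x\in J_\lambda\}$. Thus there are subgroups $P_j'\subset G_\lambda$ such that
$$
y-x\in P_j\quad\Longleftrightarrow\quad\alpha(y)-\alpha(x)\in P_j'
$$
near the origin. In exponential coordinates this gives $d\alpha_x(\fp_j)=\fp_j'$ for all small $x$, where $\fp_j'$ is the Lie algebra of $P_j'$. In particular the $\fp_j'$ also meet pairwise in zero. Differentiating, we get $d^2\alpha_x(v,\fp_j)\subset\fp_j'$ for every $v$. By symmetry of the second derivative,
$$
d^2\alpha_x(\fp_i,\fp_j)\subset\fp_i'\cap\fp_j'=0\qquad(i\neq j).
$$
The Lie algebra of $K$ lies in both $\fp_3$ and $\fp_1+\fp_2$. So the second derivative of $\alpha|_K$ vanishes, and $\alpha|_K$ is a germ of homomorphism.

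Let $\Gamma\subset K\times G_\lambda$ be the Zariski closure of its graph. It is a connected algebraic subgroup, and its dimension is $\dim K$ because $\alpha$ is algebraic. Hence $\Gamma\rightarrow K$ is an isogeny and $\Gamma$ is complete. A holomorphic map from $\Gamma$ to $(\cc^{\ast})^{b_1}$ is constant. This contradicts the injectivity of $\alpha$.

For examples we use surfaces of the kind considered by Dimca, Papadima and Suciu \cite{DPS}. Let $g:C\rightarrow C_0$ be a nonconstant map from a curve of genus $\geq2$ to an elliptic curve. Let $X$ be a connected component of a general fiber of
$$
C^3\rightarrow C_0,\qquad(c_1,c_2,c_3)\mapsto g(c_1)+g(c_2)+g(c_3).
$$
It is a smooth projective surface, finite over the product of any two factors. The Stein factorizations of the three projections are therefore distinct pencils. If $\omega$ is a nonzero holomorphic $1$-form on $C_0$, the three pullbacks of $g^{\ast}\omega$ to $X$ are nonzero and have sum zero. In dimension $d>2$, take $X\times\pp^{d-2}$.
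\end{proof}

\end{document}
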